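# A complete characterization of truthful scheduling on two machines

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all deterministic truthful mechanisms for scheduling any number of tasks on two unrelated machines with nonnegative processing times. We assume neither decisiveness, nor continuity, nor a bounded approximation ratio. Up to a set of inputs of measure zero, every such mechanism partitions the tasks into independent groups. Each group is allocated either by a rule with at most two outcomes or by an affine minimizer, which may be modified on disjoint bundles of tasks when their values are small. Conversely, every mechanism of this form is truthful.

When negative values are allowed, the same result holds without the modifications. This removes the decisiveness hypothesis from the theorem of Christodoulou, Koutsoupias and Vidali. For nonnegative values, characterizations were known for two tasks and for mechanisms with bounded approximation ratio.

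We also give a local characterization on arbitrary open convex domains, and a short example showing that the conjectured analogue for three or more machines fails.

## 1 Introduction

A basic question of mechanism design is which algorithms can be made truthful by payments. For unrestricted valuations, Roberts [14] showed that only the affine maximizers can, once there are three outcomes. Much less is known for the scheduling problem of Nisan and Ronen [13], in which selfish machines (players) have private additive costs for $m$ tasks. Here we answer the question for two machines.

Let $t$ and $s$ be the vectors of values of players 1 and 2, and write $t(D)=\sum_{j\in D}t_j$. An allocation is a vector $a\in\{0,1\}^m$, which we identify with the set of tasks given to player 1. The other tasks go to player 2. We identify a mechanism with its allocation function $f(t,s)$. On convex domains, $f$ is truthful for suitable payments if and only if it has the *Monotonicity Property* [15]:

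$$(f(t,s)-f(t',s))\cdot(t-t')\le 0,\qquad (f(t,s)-f(t,s'))\cdot(s-s')\ge 0. \tag{1}$$

Each inequality concerns one player. The difficulty is to understand what they imply together.

Christodoulou, Koutsoupias and Vidali [6] did this under two hypotheses: the values range over all real numbers, and the mechanism is *decisive*, meaning that each player can force every allocation. They proved that the tasks fall into independent groups, with an affine minimizer on every group of two or more tasks. Both hypotheses exclude truthful mechanisms. Without decisiveness, a group may have only two outcomes. With nonnegative values, Christodoulou, Koutsoupias and Kovács [3] found that an affine minimizer on two tasks may have a nonlinear "bundling tail". We show that, for any number of tasks, these two phenomena and degenerate affine minimizers account for everything.

**Definition 1** (Binary mechanisms). A mechanism is *binary* if there are allocations $a,b$ and a nondecreasing function $\xi:\mathbb R\to[-\infty,\infty]$ such that it selects $a$ when $(a-b)\cdot t<\xi((a-b)\cdot s)$, and $b$ otherwise. This includes the constant mechanisms.

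**Definition 2** (Affine minimizers). An *affine minimizer* has weights $\lambda_1,\lambda_2\ge0$, not both zero, and constants $\gamma_a\in\mathbb R\cup\{\infty\}$, not all infinite. It selects the lexicographically least minimizer of
$$\lambda_1\,a\cdot t+\lambda_2\,(\mathbf 1-a)\cdot s+\gamma_a .$$

**Definition 3** (Relaxed affine minimizers). Let the values be nonnegative. A *tail* of an affine minimizer with $\lambda_1,\lambda_2>0$ is a nonempty set $D$ of tasks together with numbers $c_D,u_D>0$ such that

$$\lambda_1c_D+\gamma_{R\cup D}\;=\;\lambda_2u_D+\gamma_R\;\le\;\gamma_{R\cup C} \tag{2}$$

for all $R$ disjoint from $D$ and all $C$ with $\emptyset\ne C\subsetneq D$. (For $|D|=1$, only the equality is required.)

A *relaxed affine minimizer* consists of an affine minimizer, zero or more pairwise disjoint tails, and a nondecreasing function $\xi_D:\mathbb R\to[-\infty,\infty]$ for each tail. It first computes the allocation of the affine minimizer. It then reassigns each tail $D$ with $t(D)<c_D$ and $s(D)<u_D$: all of $D$ goes to player 1 if $t(D)<\xi_D(s(D))$, and to player 2 otherwise.

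*Example 1.* Take three tasks and $\lambda_1=\lambda_2=1$. Let $\gamma_a=0$ if $a_1=a_2$, and $\gamma_a=1+a_3$ otherwise. Then $D=\{1,2\}$ is a tail with $c_D=u_D=1$, and we may take $\xi_D(y)=\sqrt y$ for $y\ge 0$. The three tasks form one group, although the tail contains only two of them.

A *product* of mechanisms partitions the tasks into groups and runs one mechanism on each group, using only the values of that group. Two mechanisms are *equivalent* if they agree outside a set of Lebesgue measure zero. By Lemma 1 below, equivalent truthful mechanisms differ in the interior of the domain only in how they break ties. Our main result is the following.

**Theorem 1.** *Consider two players and any number of tasks.*

1. *With nonnegative values, every truthful mechanism is equivalent to a product of binary mechanisms and relaxed affine minimizers.*
2. *With real values, every truthful mechanism is equivalent to a product of binary mechanisms and affine minimizers.*

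*In both cases, every such product is truthful.*

For a decisive mechanism in part 2, the binary groups must be single tasks, the weights positive and the constants finite. This gives back the theorem of [6], up to ties. Replacing $a$ by $\mathbf 1-a$ reverses both inequalities in (1), so Theorem 1 also describes all truthful auctions for two additive bidders that allocate every item.

The proof does not reduce to pairs of tasks. Instead we fix the sum $\sigma=t+s$. On such a slice the two players act like a single player who faces a menu of prices. We then study how these prices change with $\sigma$.

## 2 Related Work

The closest result is the characterization for two players and two tasks in [3]. It covers $t\in[0,\infty)^2$ and $s\in[0,B)^2$ with $B\le\infty$, assuming that player 1 can always avoid both tasks. The notions of relaxed affine minimizer and bundling tail come from that paper. Definition 3 extends them to many tasks and several tails. For $B=\infty$, Theorem 1 removes both the restriction to two tasks and the assumption on player 1. For finite $B$ we obtain a local characterization (Theorem 2). The two-task theorem is an ingredient of the proof of the Nisan–Ronen conjecture [5] and of the recent lower bound for universally truthful mechanisms [2].

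For many tasks, besides [6], Dobzinski and Sundararajan [7] proved that two-player mechanisms with bounded approximation ratio are task-independent. Marchant and Mishra [11] studied mechanisms with two outcomes. For more players, Kovács and Vidali [10] characterized decisive, strongly monotone mechanisms for two tasks with continuous payments, and discovered the grouping minimizers. The Hybrid mechanisms of [4] are another family that goes beyond affine minimizers.

Several of our tools have earlier sources. The functional equations in Lemma 5 are those of the two-task analysis in [6]. Slicing by $t+s$ is modelled on Minty's parametrization of monotone relations [12]. Local-to-global arguments for truthfulness are due to Archer and Kleinberg [1]. Joswig, Klimm and Spitz [9] describe one-player mechanisms by regular subdivisions of the cube. Connecting the edges of a polytope through triangles and parallelograms is a standard method for Minkowski decomposability, going back to Shephard [16]. Lemma 6 is a form of the product decomposition of $0/1$-polytopes of Higashitani, Padrol and Sanyal [8], and we include a proof.

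## 3 The local characterization

In this section $T,S\subseteq\mathbb R^m$ are open and convex, and $\Omega=T\times S$.

**Theorem 2.** *A mechanism on $\Omega$ is equivalent to a truthful one if and only if every input has a neighbourhood on which the mechanism is equivalent to a product of binary mechanisms and affine minimizers.*

Fix a truthful $f$. For $p\in\Omega$, let $F(p)$ be the set of allocations that $f$ selects at inputs arbitrarily close to $p$, including $p$ itself. Each set $\{p:a\in F(p)\}$ is closed in $\Omega$, and $F(q)\subseteq F(p)$ for all $q$ near $p$. We call $p$ a *tie* if $|F(p)|>1$.

We say that $(t',s')$ is a *push of $(t,s)$ towards $a$* if $t'_j\le t_j$ and $s'_j\ge s_j$ for $j\in a$, and the reverse inequalities hold for $j\notin a$. The push is *strict* if all these inequalities are strict.

**Lemma 1.**

(a) *Let $a\in F(p)$ and let $p'$ be a push of $p$ towards $a$. Then $a\in F(p')$. If the push is strict, then $F(p')=\{a\}$.*

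(b) *The ties form a null set. Equivalent truthful mechanisms have the same $F$.*

(c) *If $f$ selects at most two allocations, it is equivalent to a binary mechanism.*

*Proof.* (a) Suppose that the push is strict, and take $q$ near $p$ with $f(q)=a$. Every $q'$ near $p'$ is a strict push of $q$. Applying (1) to one player and then to the other gives $f(q')=a$. A general push is a limit of strict ones.

(b) By (a), the closed set of ties that involve $a$ meets each line of direction $(\mathbf 1-2a,2a-\mathbf 1)$ at most once, so it is null. Also by (a), $F(p)$ consists of the allocations selected on a set of positive measure in every neighbourhood of $p$.

(c) Let the allocations be $a\neq b$, and put $e=a-b$. By (1),

$$f(t,s)=a,\quad e\cdot t'<e\cdot t,\quad e\cdot s'>e\cdot s\quad\Longrightarrow\quad f(t',s')=a. \tag{3}$$

Let $\xi(y)=\sup\{e\cdot t: f(t,s)=a,\ e\cdot s<y\}$. Then $f$ differs from the binary mechanism of $\xi$ only where $e\cdot t$ lies between $\xi(e\cdot s)$ and the right limit of $\xi$ at $e\cdot s$. This is a null set. □

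For a set $B$ of allocations, let $B^v$ be the set of minimizers of $a\cdot v$ over $B$. These are the *faces* of $B$, that is, the vertex sets of the faces of its convex hull.

**Lemma 2.** *If $F(t,s)=B$, then $F(t+v,s-v)=B^v$ for all sufficiently small $v$.*

*Proof.* Work in a product of balls around $(t,s)$ on which $f$ takes values in $B$. Choose $a\in B^v$ and inputs $(t_n,s_n)\to(t,s)$ with $f(t_n,s_n)=a$. Let $(t',s')$ be close to $(t+v,s-v)$, and let $n$ be large.

The allocation $b=f(t',s_n)$ satisfies $(b-a)\cdot(t'-t_n)\le0$. Since $t'-t_n$ is close to $v$, this forces $b\in B^v$. Next, $b'=f(t',s')$ satisfies $(b'-b)\cdot(s_n-s')\le0$. Since $s_n-s'$ is close to $v$, also $b'\in B^v$. Hence $F(t+v,s-v)\subseteq B^v$.

Conversely, let $a\in B^v$ and $w=v+\epsilon(\mathbf 1-2a)$. Then $B^w=\{a\}$, so $f(t+w,s-w)=a$ for small $\epsilon>0$. Letting $\epsilon\to0$ gives $a\in F(t+v,s-v)$. □

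For $p=(t,s)$ write $\sigma(p)=t+s$. For $\sigma\in T+S$, the *slice* $T_\sigma=\{t\in T:\sigma-t\in S\}$ is open and convex. The sets $F(t,\sigma-t)$ with $t\in T_\sigma$ are its *cells*. Let $K(\sigma)$ be the collection of these cells, and let $A(\sigma)$ be their union. By Lemma 2, faces of cells are cells.

**Lemma 3.** *There are prices $\pi_a(\sigma)$, for $a\in A(\sigma)$, such that for all $t\in T_\sigma$*
$$F(t,\sigma-t)=\operatorname*{argmin}_{a\in A(\sigma)}\{a\cdot t-\pi_a(\sigma)\}.$$

*Proof.* Let $t_0\in T_\sigma$ have cell $B$. By Lemma 2, near $t_0$ the map $t\mapsto f(t,\sigma-t)$ is almost everywhere the gradient of the concave function $\min_{a\in B}a\cdot(t-t_0)$. These local functions differ by constants on overlaps. Since $T_\sigma$ is convex, after adding constants they patch to a function $\phi$ on $T_\sigma$. It is locally concave, hence concave, and its superdifferential at $t$ is the convex hull of $F(t,\sigma-t)$.

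Put $\pi_a(\sigma)=\min_t\{a\cdot t-\phi(t)\}$. Then $a\cdot t-\pi_a(\sigma)\ge\phi(t)$, with equality exactly when $a$ is a supergradient at $t$. No $0/1$ vector is a convex combination of others, so this means $a\in F(t,\sigma-t)$. □

An *edge* is a cell $\{a,b\}$ with two elements. Its *direction* is $e=a-b$, up to sign, and its *support* is the set of tasks on which $a$ and $b$ differ. Its *price difference* $\pi_a(\sigma)-\pi_b(\sigma)$ equals $e\cdot t$ at every point of the slice whose cell contains $a$ and $b$.

**Lemma 4.** *Let $\{a,b\}\in K(\sigma_0)$ and $e=a-b$. For $\sigma$ near $\sigma_0$ we have $\{a,b\}\in K(\sigma)$ and $\pi_a(\sigma)-\pi_b(\sigma)=g(e\cdot\sigma)$, where $g$ is nondecreasing and $1$-Lipschitz.*

*Proof.* Let $F(t_0,\sigma_0-t_0)=\{a,b\}$, and take a product neighbourhood $N$ of this input on which $f\in\{a,b\}$. For a small $\epsilon>0$, consider the segment from $t_0-\epsilon e$ to $t_0+\epsilon e$ in $T_\sigma$. For $\sigma=\sigma_0$ its ends have cells $\{a\}$ and $\{b\}$, by Lemma 2. The same then holds for nearby $\sigma$, so the segment contains a tie.

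Let $(t,s)$ and $(t',s')$ be two ties in $N$, with sums $\sigma$ and $\sigma'$. The numbers $e\cdot(t'-t)$ and $e\cdot(s'-s)$ cannot have opposite signs, since nearby inputs would then violate (3). Their sum is $e\cdot(\sigma'-\sigma)$. So the change $e\cdot(t'-t)$ of the price difference lies between $0$ and $e\cdot(\sigma'-\sigma)$. □

A two-dimensional cell projects injectively onto some two coordinates. It is therefore a triangle or a parallelogram $\{a,a+e,a+e',a+e+e'\}$. In the second case $e$ and $e'$ have disjoint supports, because all four vertices are $0/1$ vectors. We call such a cell a *rectangle*.

**Lemma 5.** *Near $\sigma_0$, the functions $g$ of the three sides of a triangle in $K(\sigma_0)$ are affine, with a common slope $\theta\in[0,1]$. Opposite sides of a rectangle in $K(\sigma_0)$, when equally oriented, have the same function $g$.*

*Proof.* Price differences add up along paths. For a triangle with sides $e$, $e'$ and $e+e'$, this gives $g_1(x)+g_2(y)=g_3(x+y)$. Here $x=e\cdot\sigma$ and $y=e'\cdot\sigma$ vary independently in intervals. After subtracting the values at $\sigma_0$, this is Cauchy's equation near the origin, whose continuous solutions are linear.

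For a rectangle we get $g_1(x)+\tilde g_2(y)=g_2(y)+\tilde g_1(x)$, where $g_1,\tilde g_1$ belong to the sides of direction $e$. So $g_1-\tilde g_1$ is constant. At $\sigma_0$ both functions equal $e\cdot t_0$, where $t_0$ is a point whose cell is the rectangle. □

Consider a collection of cells that is closed under faces, such as $K(\sigma)$ or the faces of one cell. Two edges are *linked* in it if they are sides of one of its triangles or opposite sides of one of its rectangles. This generates an equivalence relation on the edges. A class is *rigid* if it contains the sides of a triangle, and *flexible* otherwise. The support of a class is the union of the supports of its edges.

By Lemma 5, the edges of a rigid class have locally affine price differences with a common slope. The edges of a flexible class have a common direction and a common function $g$.

**Lemma 6.** *The classes formed by the faces of a cell $B$ have disjoint supports $D_1,\dots,D_k$. Moreover, $B=B_0\times B_1\times\dots\times B_k$, where $B_i$ is the projection of $B$ onto $D_i$ and $B_0$ is a single allocation of the other tasks. If class $i$ is flexible, then $|B_i|=2$.*

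*Proof.* Cut the convex hull of $B$ with the hyperplane $x_j=1/2$. The vertices of the section correspond to the edges of $B$ whose support contains $j$. Adjacent vertices come from two sides of a triangle or from opposite sides of a rectangle. The graph of a polytope is connected, so all these edges lie in one class. Hence the supports are disjoint.

The tangent cone at a vertex is generated by its edges, so it is a product of cones in the spaces $\mathbb R^{D_i}$. A polytope is the intersection of its tangent cones, so it is a product too. If class $i$ is flexible, all edges of $B_i$ are parallel, and $B_i$ is a segment. □

We can now write down $F$ near any input.

**Lemma 7.** *Let $F(t_0,s_0)=B$ be decomposed as in Lemma 6, and let $\sigma_0=t_0+s_0$. For $(t,s)$ near $(t_0,s_0)$, with $\sigma=t+s$, we have $F(t,s)=B_0\times F_1\times\dots\times F_k$, where:*

- *If class $i$ is rigid with slope $\theta_i$, then $F_i$ is the set of minimizers of $a\cdot(t-t_0-\theta_i(\sigma-\sigma_0))$ over $a\in B_i$.*
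- *If class $i$ is flexible with function $g_i$, and $B_i=\{a,b\}$ with $e=a-b$, then $F_i$ is $\{a\}$, $\{a,b\}$ or $\{b\}$ according as $e\cdot t$ is less than, equal to or greater than $g_i(e\cdot\sigma)$.*

*In particular, $F(t,s)$ is a face of $B$.*

*Proof.* We have $F(t,s)\subseteq B\subseteq A(\sigma)$, by Lemma 4. So $F(t,s)$ is the set of minimizers of $a\cdot t-\pi_a(\sigma)$ over $B$.

Define prices on each $B_i$ as follows. In the rigid case, $a$ has price $a\cdot(t_0+\theta_i(\sigma-\sigma_0))$. In the flexible case, $a$ has price $g_i(e\cdot\sigma)$ and $b$ has price $0$. The sum of these prices over $i$ has the same difference as $\pi(\sigma)$ along every edge of $B$. The graph of $B$ is connected, so the two differ by a constant on $B$. The minimization therefore separates over the factors. □

*Proof of Theorem 2.* In Lemma 7, a rigid factor is an affine minimizer with weights $(1-\theta_i,\theta_i)$, up to ties. For a flexible factor, $x-g_i(x+y)$ is nondecreasing in $x$ and nonincreasing in $y$. So this factor defines a truthful mechanism with two outcomes, and Lemma 1(c) applies. The factor $B_0$ is constant. This proves necessity.

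Binary mechanisms, affine minimizers and their products satisfy (1). For sufficiency, suppose that the given mechanism is equivalent, on a product neighbourhood of each input, to some truthful $h$. Let $f^*(p)$ be the lexicographically least element of the set $F(p)$ of $h$. By Lemma 1(b), $f^*$ does not depend on the choice of $h$, and it is equivalent to the given mechanism.

By Lemma 2, $f^*(t,s)=\lim_{\epsilon\downarrow0}h(t+v_\epsilon,s-v_\epsilon)$, where $v_\epsilon=(\epsilon,\epsilon^2,\dots,\epsilon^m)$. So $f^*$ satisfies (1) locally. The function $r\mapsto d\cdot f^*(t+rd,s)$ is thus locally nonincreasing for every $d$, and hence nonincreasing. The same argument applies to player 2, so (1) holds globally. □

## 4 The case of real values

From now on $T=S=\mathbb R^m$ or $T=S=(0,\infty)^m$. The second case suffices for nonnegative values, because the boundary of the orthant is null. The slices are $\mathbb R^m$ in the first case and the boxes $\prod_j(0,\sigma_j)$ in the second. The lemmas of this section hold in both cases.

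**Lemma 8.**

(a) *$K(\sigma_0)\subseteq K(\sigma)$ for all $\sigma$ near $\sigma_0$.*

(b) *$K(\sigma)\subseteq K(\sigma')$ whenever $\sigma\le\sigma'$ coordinatewise. With real values, this holds for all $\sigma$ and $\sigma'$.*

*Proof.* (a) Let $F(t_0,s_0)=B$ and $t_0+s_0=\sigma_0$. For a flexible factor of $B$, choose $\theta_i\in[0,1]$ with $g_i(e\cdot\sigma)-g_i(e\cdot\sigma_0)=\theta_i\,e\cdot(\sigma-\sigma_0)$. For a rigid factor, let $\theta_i$ be its slope. Put $t=t_0+\theta_i(\sigma-\sigma_0)$ on each $D_i$, and $t=t_0$ on the other tasks. Lemma 7 gives $F(t,\sigma-t)=B$. There are finitely many cells, so (a) follows. Note that in this move, $t_j$ and $s_j$ change only in the direction in which $\sigma_j$ changes.

(b) Let $F(t,s)=B$, $t+s=\sigma$ and $d=\sigma'-\sigma\neq0$. Consider the inputs $q=(t+x,s+y)$ such that:

- $x+y=rd$ for some $r\in[0,1]$;
- each $x_j$ and $y_j$ lies between $0$ and $d_j$;
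- $B$ is a face of $F(q)$.

The first two conditions define a compact subset of $\Omega$. The third is a closed condition, by the last statement of Lemma 7. So some such $q$ maximizes $r$. If $r<1$, the move in (a), applied at $q$, increases $r$. Hence $r=1$, and $B\in K(\sigma')$. □

Let $K$ be the collection of all cells of all slices, and let $A$ be their union, which is the range of $f$. Since $K$ is finite, there is a $\sigma^*$ with $K(\sigma)=K$ for all $\sigma\ge\sigma^*$. We call these $\sigma$ *large*. With real values, we call every $\sigma$ large.

We write $B|_D$ for the projection of $B$ onto the tasks in $D$.

**Lemma 9.** *Let $\{a,b\}$ lie in a flexible class of $K(\sigma)$, with $e=a-b$, support $D$ and price difference $c$. Let $t\in T_\sigma$ have cell $B$.*

- *If $e\cdot t=c$, then $B=\{a|_D,b|_D\}\times B'$ for some $B'$.*
- *If $e\cdot t<c$, then $B|_D=\{a|_D\}$. If $e\cdot t>c$, then $B|_D=\{b|_D\}$.*

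*Consequently, every edge of $K(\sigma)$ whose support meets $D$ has direction $\pm e$.*

*Proof.* Let $H=\{t\in T_\sigma:e\cdot t=c\}$. Let $Z\subseteq H$ consist of the points whose cell has an edge in the given class. The set $Z$ is nonempty, and it is closed in $H$ by Lemma 2. At a point of $Z$, Lemma 6 shows that the cell is $\{a|_D,b|_D\}\times B'$, and that all its edges of direction $e$ lie in the class. By Lemma 2, nearby points of $H$ keep the first factor. So $Z$ is open in $H$, and $Z=H$.

Now let $e\cdot t<c$ and pick $h\in H$. The slice is an open box, so it contains a point $t^*$ that equals $t$ outside $D$ and has $e_jt^*_j>\max(e_jt_j,e_jh_j)$ for all $j\in D$. The segment from $t$ to $t^*$ meets $H$ at a point $t'$ with $e_j(t'_j-t_j)>0$ for all $j\in D$.

The cell of $t'$ contains some $a'$ with $a'|_D=a|_D$. For any $b'\in B$, Lemma 3 gives $(a'-b')\cdot(t'-t)\le0$. Every term of this sum is nonnegative, and the term of $j\in D$ is positive if $b'_j\ne a_j$. So $b'|_D=a|_D$. The case $e\cdot t>c$ is symmetric. □

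**Lemma 10.** *Partition the tasks into $G$ and $G'$. Let $\Omega'\subseteq\Omega$ be the product of an open convex set of values for $G$ and an open convex set of values for $G'$. Suppose that for all $p\in\Omega'$, every edge of $F(p)$ is supported in $G$ or in $G'$. Then $F=F|_G\times F|_{G'}$ on $\Omega'$, and each factor depends only on the values of its own tasks.*

*Proof.* The three sides of a triangle sum to zero, so they are all supported in $G$ or all in $G'$. Hence the support of each class of $F(p)$ lies in $G$ or in $G'$. Lemma 7 gives the claim locally, and convexity gives it on $\Omega'$. □

Call $f$ *decomposable* if the tasks can be partitioned into nonempty sets $G,G'$ so that every edge of $K$ is supported in one of them. In that case, fixing the values of one set gives a truthful mechanism on the other. By Lemma 10, $f$ equals the product of these two mechanisms except at ties.

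By induction on $m$, it therefore suffices to characterize indecomposable mechanisms. By Lemma 1(c), we may also assume that $|A|\ge3$.

**Lemma 11.** *Let $f$ be indecomposable with $|A|\ge3$. Then every class of $K$ is rigid. Moreover, there are $\theta\in[0,1]$ and real constants $\gamma_a$, for $a\in A$, such that for all large $\sigma$ and all $a,b\in A$*

$$\pi_a(\sigma)-\pi_b(\sigma)=\theta\,(a-b)\cdot\sigma-\gamma_a+\gamma_b. \tag{4}$$

*Proof.* Suppose that $K$ has a flexible class with support $D$, and apply Lemma 9 at a large $\sigma$. Every edge is supported in $D$ or in its complement, so $D$ contains all the tasks. But then $|A|=2$. So all classes are rigid.

The large $\sigma$ form a convex set. On it, the price difference of each edge $\{a,b\}$ is locally affine, hence affine, with gradient $\theta_{ab}(a-b)$ for some $\theta_{ab}\in[0,1]$. The graph formed by the edges of $K$ is connected, because slices are connected and so is the graph of each cell. After fixing the price of one allocation to $0$, we can therefore write
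$$\pi_a(\sigma)=L_a\cdot\sigma-\gamma_a,\qquad\text{where } L_a-L_b=\theta_{ab}(a-b)\text{ on every edge.}$$

Fix a task $j$ and an allocation $a\in A$. Take an input $p$ with $\sigma(p)$ large and $a\in F(p)$.

- If $a_j=1$, let $s_j\to\infty$. By Lemma 1(a), $a$ remains a minimizer of $b\cdot t-L_b\cdot(t+s)+\gamma_b$ over $b\in A$. So $a$ maximizes $L_{b,j}$ over $A$.
- If $a_j=0$, let $t_j\to\infty$. In the same way, $a$ minimizes $b_j-L_{b,j}$ over $A$.

Thus $L_{a,j}$ depends only on $a_j$. It follows that all edges whose support contains $j$ have the same slope. If two slopes occurred, grouping the tasks by slope would decompose $f$. So there is a single slope $\theta$, and (4) follows. □

Put $\gamma_a=\infty$ for $a\notin A$, and define
$$M(t,s)=\operatorname*{argmin}_a\ \{a\cdot((1-\theta)t-\theta s)+\gamma_a\}.$$
This is the set of optimal allocations of an affine minimizer with weights $(1-\theta,\theta)$. By (4) and Lemma 3, $F(p)=M(p)$ whenever $\sigma(p)$ is large. With real values this covers all inputs, which proves part 2 of Theorem 1. □

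## 5 The case of nonnegative values

We first prove the converse in part 1. Say that an allocation *splits* $D$ if each player gets some task of $D$.

**Lemma 12.** *Relaxed affine minimizers are truthful on the nonnegative domain.*

*Proof.* Fix $s$, and consider a tail $D$ with $s(D)<u_D$. Let $R$ be disjoint from $D$. By (2), if $\gamma_R=\infty$, then all allocations that agree with $R$ outside $D$ have infinite cost. Otherwise, passing from $R$ to $R\cup C$, with $\emptyset\ne C\subsetneq D$, increases the objective by at least $\lambda_2(u_D-s(C))>0$. So no minimizer splits $D$. Passing from $R$ to $R\cup D$ changes the objective by
$$\lambda_1(t(D)-c_D)+\lambda_2(u_D-s(D)).$$
This does not depend on $R$, and it is positive when $t(D)\ge c_D$.

The tails are disjoint, so the minimization separates into one problem for each such tail and one for the remaining tasks. Lexicographic tie-breaking respects this separation. For fixed $s$, the relaxed mechanism therefore gives each such $D$ to player 1 exactly when $t(D)<\min(c_D,\xi_D(s(D)))$. It allocates the remaining tasks by an affine minimizer on those tasks. Each part satisfies (1) for player 1.

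For fixed $t$, the same argument applies to the tails with $t(D)<c_D$. No minimizer splits such a $D$, and the affine minimizer gives it to player 1 when $s(D)\ge u_D$. In the relaxed mechanism, $D$ goes to player 1 exactly when $s(D)\ge u_D$ or $t(D)<\xi_D(s(D))$. This condition is monotone in $s(D)$. □

For the rest of the section, $f$ is as in Lemma 11, on the open orthant. We must describe where $F$ differs from $M$. Define the *defect* of an edge $\{a,b\}\in K(\sigma)$ at $\sigma$ to be
$$\pi_a(\sigma)-\pi_b(\sigma)-\theta\,(a-b)\cdot\sigma+\gamma_a-\gamma_b .$$
It vanishes for large $\sigma$. We use two more facts.

**(i)** *An edge in a rigid class of $K(\sigma)$ has defect zero at $\sigma$.* By Lemma 8(b), it is in a rigid class of $K(\sigma+r\mathbf 1)$ for every $r\ge0$. So its defect is affine along this ray, and it vanishes for large $r$.

**(ii)** *Equally oriented edges $\{a,b\}$ in a flexible class, of a cell or of a slice, have the same value of $\gamma_a-\gamma_b$.* They are connected by rectangles of $K$, so this follows from Lemma 5 and (4).

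For a nonempty set $D$ with indicator vector $\mathbf 1_D$, and for $c,u>0$, let
$$\Lambda(D,c,u)=\{(t,s)\in\Omega: t(D)=c,\ s(D)=u\}.$$
Call $(c,u)$ a *level* of $D$ if, at every $q\in\Lambda(D,c,u)$, the cell $F(q)$ has an edge of direction $\mathbf 1_D$ that lies in a flexible class of $K(\sigma(q))$. By Lemma 9, $F(q)$ then has the form $\{\emptyset,D\}\times B'$. Call the level *defective* if, at every such $q$, there is such an edge with nonzero defect.

**Lemma 13.** *Suppose that $F(t,s)$ is an edge with nonzero defect at $t+s$. Then its direction is $\pm\mathbf 1_D$ for some $D$, and $(t(D),s(D))$ is a defective level of $D$. Every defective level $(c,u)$ of $D$ has $c+u<\sigma^*(D)$.*

*Proof.* Let the edge be $\{a,b\}$, and put $e=a-b$, $c=e\cdot t$ and $u=e\cdot s$. Let $\Lambda$ be the convex set of inputs $(t',s')$ with $e\cdot t'=c$ and $e\cdot s'=u$. Let $Z$ consist of those $q\in\Lambda$ for which $F(q)$ has an edge $\{a',b'\}$ with
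$$a'-b'=e\quad\text{and}\quad\gamma_{a'}-\gamma_{b'}=\gamma_a-\gamma_b.$$
Every such edge has the same nonzero defect $c-\theta(c+u)+\gamma_a-\gamma_b$. By (i), it lies in a flexible class of $K(\sigma(q))$, and hence in a flexible class of $F(q)$.

The set $Z$ is nonempty, and it is closed in $\Lambda$ by Lemma 7. Near $q\in Z$, the factor of this class in Lemma 7 depends only on $e\cdot t'$ and $e\cdot s'$, so it is constant on $\Lambda$. With (ii), this shows that $Z$ is open in $\Lambda$. Hence $Z=\Lambda$.

It follows that $\Lambda$ contains no input with large sum. If $e$ had entries of both signs, some strictly positive $v$ would satisfy $e\cdot v=0$. Adding a large multiple of $(v,v)$ to $(t,s)$ would then give such an input. So $e=\pm\mathbf 1_D$. Finally, $\Lambda(D,c,u)$ contains an input with large sum whenever $c+u\ge\sigma^*(D)$. □

Let $\mathcal D$ be the family of sets that have a defective level. For $D\in\mathcal D$, let $\ell_D$ be the supremum of $c+u$ over its defective levels. It is finite by Lemma 13.

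**Lemma 14.**

(a) *Each $D\in\mathcal D$ has a level $(c_D,u_D)$ with $c_D+u_D=\ell_D$.*

(b) *If $\sigma(D)\le\ell_D$, then no allocation in $A(\sigma)$ splits $D$, and every edge of $K(\sigma)$ whose support meets $D$ has direction $\pm\mathbf 1_D$.*

(c) *The sets in $\mathcal D$ are pairwise disjoint.*

*Proof.* (a) Any two levels of $D$ are comparable coordinatewise. Indeed, suppose that $(c,u)$ and $(c',u')$ are levels with $c'<c$ and $u'>u$. Take $q\in\Lambda(D,c,u)$ and $a\in F(q)$ with $a\supseteq D$. Some strict push of $q$ towards $a$ lies in $\Lambda(D,c',u')$. Its cell is $\{a\}$, which has no edge, a contradiction.

So there is a nondecreasing sequence of defective levels $(c_n,u_n)$ converging to a pair $(c_D,u_D)$ with sum $\ell_D$. Any $q\in\Lambda(D,c_D,u_D)$ is a limit of inputs $q_n\in\Lambda(D,c_n,u_n)$. Along a subsequence, the cells $F(q_n)$ share an edge of direction $\mathbf 1_D$ that has nonzero defect at $\sigma(q_n)$. By Lemma 7, it is an edge of $F(q)$. If it were in a rigid class of $K(\sigma(q))$, then by Lemma 8(a) it would eventually be in a rigid class of $K(\sigma(q_n))$, contrary to (i).

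(b) Choose $\sigma'\ge\sigma$ with $\sigma'(D)=\ell_D$. This slice meets $\Lambda(D,c_D,u_D)$, so Lemma 9 gives the claim for $\sigma'$. Now use $K(\sigma)\subseteq K(\sigma')$.

(c) Let $D,D'\in\mathcal D$ be distinct, say with $D'\not\subseteq D$. Choose $\sigma$ with $\sigma(D')=\ell_{D'}$ and with entries on $D$ so small that $\sigma(D)\le\ell_D$. By (a), $K(\sigma)$ has an edge with support $D'$. By (b), this support does not meet $D$. □

**Lemma 15.** *Let $p$ have sum $\sigma$, and let $J$ be the set of tasks that belong to no $D\in\mathcal D$ with $\sigma(D)<\ell_D$. Then $F(p)|_J=M(p)|_J$.*

*Proof.* For $r\ge0$, let $p_r=p+r(\theta\mathbf 1,(1-\theta)\mathbf 1)$. Write $t_r$ for its first component and $\sigma_r=\sigma+r\mathbf 1$ for its sum. The vector $t_r-\theta\sigma_r$ is constant, so $M(p_r)=M(p)$. Also $F(p_r)=M(p_r)$ for large $r$. It therefore suffices to show that $F(p_r)|_J$ is locally constant in $r$.

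Apply Lemma 7 at $p_{r_0}$, and consider a class whose support $D_i$ meets $J$. We claim that its edges have defect zero at $\sigma_r$ for all $r\ge0$ near $r_0$. For a rigid class, this follows from Lemma 8(a) and (i). For a flexible class, a nonzero defect at some $r>0$ would give $D_i\in\mathcal D$ and $\sigma(D_i)<\sigma_r(D_i)\le\ell_{D_i}$, by Lemma 13. This is impossible, because $D_i$ meets $J$. The case $r=0$ follows by continuity.

For each edge $\{a,b\}$ of the class we thus have
$$(a-b)\cdot t_r-\pi_a(\sigma_r)+\pi_b(\sigma_r)=(a-b)\cdot(t_r-\theta\sigma_r)+\gamma_a-\gamma_b.$$
The right side is constant in $r$, and the left side is zero at $r_0$. So the factor $F_i$ remains equal to $B_i$ near $r_0$. □

**Lemma 16.** *If $D\in\mathcal D$, then $0<\theta<1$, and $(D,c_D,u_D)$ satisfies (2) with $\lambda_1=1-\theta$ and $\lambda_2=\theta$.*

*Proof.* Write $c=c_D$ and $u=u_D$, and let $p\in\Lambda(D,c,u)$. Add $(\theta v,(1-\theta)v)$ to $p$, where $v$ is zero on $D$ and very large elsewhere. The new input $p'$ is still in $\Lambda(D,c,u)$, and $M(p')=M(p)$. By Lemma 14(c), its sum $\sigma'$ satisfies $\sigma'(D')\ge\ell_{D'}$ for every $D'\in\mathcal D$. So $F(p')=M(p')$ by Lemma 15. Hence

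$$M(p)\text{ has the form }\{\emptyset,D\}\times B'\quad\text{for every }p\in\Lambda(D,c,u). \tag{5}$$

Suppose that $\theta=0$. Then $M$ depends only on $t$, so it has the form (5) whenever $t(D)=c$. Take a large $\sigma$ with $\sigma(D)>c$. On this slice $F=M$, so the slice has an edge of direction $\mathbf 1_D$ with price difference $c$. Its class is rigid by Lemma 11. A chain of rectangles therefore leads from it to a side of a triangle with the same direction and price difference. This triangle equals $M$ at an input with $t(D)=c$. But the sets in (5) have even size, a contradiction. The case $\theta=1$ is the same, with $s(D)=u$ in place of $t(D)=c$.

Now let $R$ be disjoint from $D$. If every allocation that agrees with $R$ outside $D$ has infinite $\gamma$, then (2) is trivial. Otherwise, note that $z=\lambda_1t-\lambda_2s$ can take arbitrary values outside $D$. Given any values on $D$ with $t(D)=c$ and $s(D)=u$, choose the other values so that all minimizers agree with $R$ outside $D$. By (5), both $R$ and $R\cup D$ are minimizers. Thus
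$$\lambda_1c-\lambda_2u+\gamma_{R\cup D}=\gamma_R\le z(C)+\gamma_{R\cup C}$$
for $\emptyset\ne C\subsetneq D$. Concentrating $s$ on $C$ and $t$ on $D\setminus C$ makes $z(C)$ tend to $-\lambda_2u$. This gives (2). □

*Proof of Theorem 1, part 1.* By Lemmas 14 and 16, the sets in $\mathcal D$ are disjoint tails of the affine minimizer that defines $M$. Ignore the null set on which $F$ or $M$ is not a singleton. By Lemma 15, $f$ agrees with the affine minimizer on every task, except possibly on the sets $D\in\mathcal D$ with $t(D)+s(D)<c_D+u_D$. For such a $D$ there are three cases.

- *$t(D)\ge c_D$ and $s(D)<u_D$.* Scaling the values on $D$ gives an input $q\in\Lambda(D,c_D,u_D)$, whose cell contains an allocation $R$ disjoint from $D$. Our input is a push of $q$ towards $R$. So $f$ gives $D$ to player 2, by Lemma 1(a). The affine minimizer does the same, by the proof of Lemma 12.
- *$t(D)<c_D$ and $s(D)\ge u_D$.* Symmetrically, both give $D$ to player 1.
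- *$t(D)<c_D$ and $s(D)<u_D$.* On this region, Lemmas 14(b) and 10 show that $F|_D$ depends only on the values on $D$ and is contained in $\{\emptyset,D\}$. Fix the other values and apply Lemma 1(c). We obtain a nondecreasing $\xi_D$ such that, almost everywhere in the region, player 1 gets $D$ exactly when $t(D)<\xi_D(s(D))$.

So $f$ is equivalent to a relaxed affine minimizer. Together with the reduction to indecomposable mechanisms in Section 4, and with Lemma 12, this completes the proof. □

## 6 Three or more players

Conjecture 1 of [6] proposes an analogue for $n$ players with real values. It concerns mechanisms that are *locally decisive*, meaning that each player can force his own bundle. It asserts that the tasks can be partitioned into groups, each allocated by an affine minimizer (with positive weights and finite constants) or by a *threshold mechanism*. In the latter, a player receives a task when his value for it is below a threshold that depends only on the other players.

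The grouping minimizers of [10] already show that further kinds of mechanisms exist. The following elementary example applies as soon as there are three players.

**Theorem 3.** *For all $n\ge3$ and $m\ge2$, there is a locally decisive truthful mechanism that is not of the conjectured form.*

*Proof.* Let $t_{ij}$ be the value of player $i$ for task $j$, and call players $3,\dots,n$ *outsiders*. The mechanism has two cases.

- If all values of all outsiders are nonnegative, run an affine minimizer on players 1 and 2. Its weights are $1$, its constant is $1$ for allocations that split $\{1,2\}$, and its constant is $0$ for the others.
- Otherwise, give each task $j$ to the player of least value among players 1 and 2 and the outsiders $i$ with $t_{ij}<0$. Break ties by index.

Players 1 and 2 cannot affect which case applies, and each case is truthful for them. In both cases, an outsider gets task $j$ exactly when his value for it is negative and beats those of all other players. This is a threshold rule, so it is truthful for him. Every player can force any bundle by declaring very low values on it and very high values elsewhere.

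Now let the outsiders have nonnegative values, and let $t_{21}=t_{22}=0$. The critical value of player 1 for task 1 is $1$ when $t_{12}=-10$, and $-1$ when $t_{12}=10$. So task 1 is not allocated by a threshold mechanism. It is not allocated by an affine minimizer either, since that would give it to an outsider when $t_{11}$ and $t_{21}$ are large enough. □

## 7 Concluding remarks

Theorem 1 describes every truthful mechanism for two machines, up to a null set of inputs. Three questions are not settled here.

**Ties.** At an interior tie $p$, a truthful mechanism selects a member of $F(p)$, and $F$ is determined by the product in Theorem 1. We do not classify the selections that preserve (1), nor the behaviour at inputs in which some value is exactly zero.

**Bounded values.** Theorem 2 applies to bounded domains, but we do not give a global form for them. Our argument uses unbounded values in Lemmas 8, 11, 13 and 16.

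**More players.** By Theorem 3, a characterization for three machines must allow a player who receives nothing to change the mechanism that runs on the other two. Finding the right statement remains open.
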